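\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\title{Size and connectivity of oscillator networks\\ with perfect cyclic state transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask which networks can shift the states of $s$ harmonic oscillators cyclically and
exactly under a stable, time-independent quadratic Hamiltonian. Squeezing terms and any
finite number of auxiliary oscillators are allowed. With couplings of bounded range the task
is impossible in one dimension for large $s$. In dimension $d\ge2$ the smallest network has
$s^{d/(d-1)+o(1)}$ oscillators, and $\Theta(s^{d/(d-1)})$ when $s$ is prime. With no
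geometric constraint, $O(s\log s)$ oscillators with at most four neighbors each suffice.
Without auxiliary oscillators we find the exact minimum number of couplings for every $s$,
and all coupling graphs that occur for number-conserving Hamiltonians.
\end{abstract}

\section{Introduction}
\label{sec:1}

A network with fixed couplings can carry a quantum state from one node to another with no
external control. A demanding version of this task is \emph{perfect cyclic transfer}: after
a time $\tau$, each of $s$ nodes has passed its state to the next one around a cycle.
Portes, Rodrigues, Duarte and Baseia \cite{Portes} obtained a family of quadratic
Hamiltonians that do this for $s$ oscillators. They concluded that the couplings have to
extend over the entire network. Hamiltonians generating permutations of a single excitation
had been described in \cite{Kostak}.

Later work has made this conclusion only partly precise. Cameron et al.\ \cite{Cameron}
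characterized the spectra of circulant graphs with perfect transfer between all pairs of
vertices. Connelly et al.\ \cite{Connelly} proved that such a graph is complete when $s$ is
a prime, the square of a prime or a power of two. They also showed that some edges can be
absent when $s$ is a product of two distinct primes. Lu et al.\ \cite{Lu} obtained perfect
circulation with one auxiliary node and about $s^2/2$ couplings, and pointed to this number
as an obstacle to implementation. The recent solution of Guo et al.\ \cite{Guo} also couples
all pairs. Transfer among a subset of the vertices is studied in \cite{Acuaviva}. On an
infinite chain without auxiliary modes, the shift has no short-range quadratic generator
\cite{Zimboras,Wilming}.

This leaves a natural question. Can auxiliary oscillators replace the long couplings, and if
so, how many are needed? We call the $s$ oscillators that carry the states \emph{terminals}.
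We impose no symmetry on the network, no bound on the coupling strengths and no condition on
the final state of the auxiliary oscillators. A network has \emph{range $r$ in $\Z^d$} if
its oscillators occupy distinct points of $\Z^d$ and coupled oscillators differ by at most
$r$ in each coordinate. The terminals may be placed anywhere. Our main result is the
following.

\begin{theorem}\label{th:main}
Fix integers $d,r\ge1$. Let $N(s)$ be the least number of oscillators in a network of range
$r$ in $\Z^d$ with perfect cyclic transfer on $s$ terminals.
\begin{enumerate}
\item[(a)] If $d=1$, no such network exists once $s$ is large enough.
\item[(b)] If $d\ge2$, then $s^{d/(d-1)-o(1)}\le N(s)\le O(s^{d/(d-1)})$. For prime $s$,
$N(s)=\Theta(s^{d/(d-1)})$.
\item[(c)] Without the geometric constraint, there is a network of $O(s\log s)$ oscillators,
each coupled to at most four others.
\end{enumerate}
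\end{theorem}

Part (a) includes closed ladders of bounded width and arbitrary length, since these fold
onto a line with bounded range.

Section~\ref{sec:2} turns the transfer condition into a condition on the normal modes.
Section~\ref{sec:3} finds the sparsest networks without auxiliary oscillators, completing
the results of \cite{Portes,Connelly}. Section~\ref{sec:4} proves the lower bounds of
Theorem~\ref{th:main}, and Section~\ref{sec:5} gives the constructions.
Section~\ref{sec:6} discusses the scope of the results. Three technical proofs are given in
the appendices.

\section{The transfer condition and the normal modes}
\label{sec:2}

Consider $N\ge s\ge2$ oscillators with the Hamiltonian
\begin{equation}
\mathbf H=\sum_{j,l}\lambda_{jl}\mathbf a_j^\dag\mathbf a_l+\frac12\sum_{j,l}
\left(\gamma_{jl}\mathbf a_j^\dag\mathbf a_l^\dag+\gamma_{jl}^*\mathbf a_j\mathbf a_l\right),
\qquad \lambda=\lambda^\dag,\quad\gamma=\gamma^T .
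\end{equation}
We use units with $\hbar=1$ and $\tau=2\pi$. Two distinct oscillators are \emph{coupled} if
$\lambda_{jl}\ne0$ or $\gamma_{jl}\neq0$. The network is \emph{passive} if $\gamma=0$. Put
\begin{equation}
\mathcal M=\begin{pmatrix}\lambda&\gamma\\ \gamma^*&\lambda^*\end{pmatrix},\qquad
\eta=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad K=\eta\mathcal M .
\end{equation}
All networks are assumed stable, that is, $\mathcal M>0$. For a passive network this is no
restriction, because adding an integer multiple of the identity to $\lambda$ does not change
the evolution over the time $\tau$. In that time the column $(\mathbf a,\mathbf a^\dag)$ is
multiplied by $S=e^{-2\pi iK}$, which satisfies $S\eta S^\dag=\eta$.

Label the terminals by $x\in\Z_s$. As in \cite{Portes}, perfect cyclic transfer means
\begin{equation}
\mathbf a_{x+1}(\tau)=\mathbf a_x(0),\qquad x\in\Z_s. \label{eq:transfer}
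\end{equation}
This permutes the terminal arguments of the characteristic function, so it transfers
arbitrary states, entangled ones included.

Let $e_x$ be the coordinate vector of $\mathbf a_x$. Equation (\ref{eq:transfer}) reads
$S^\dag e_{x+1}=e_x$. Since $\eta e_x=e_x$, it is equivalent to $Se_x=e_{x+1}$, and hence to
\begin{equation}
Sf_k=\zeta^{-k}f_k\quad(k\in\Z_s),\qquad f_k=\frac1{\sqrt s}\sum_x\zeta^{kx}e_x,
\qquad\zeta=e^{2\pi i/s}. \label{eq:modes}
\end{equation}
The matrix $K$ is self-adjoint for the inner product $u^\dag\mathcal Mv$. By
(\ref{eq:modes}), $f_k$ is a sum of eigenvectors of $K$ whose eigenvalues form a nonempty
finite set
\begin{equation}
A_k\subset k/s+\Z .
\end{equation}
The sets $A_k$ are pairwise disjoint and consist of rational numbers. Eigenvectors with
different eigenvalues are orthogonal, so the response matrix of the terminals is
\begin{equation}
G_{xy}(z):=e_x^\dag\mathcal M(z-K)^{-1}e_y
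=\frac1s\sum_k\zeta^{k(x-y)}\sum_{\omega\in A_k}\frac{p_\omega}{z-\omega},
\qquad p_\omega>0. \label{eq:G}
\end{equation}
Thus $G$ is circulant even when the network has no symmetry.

\section{The sparsest Hamiltonian without auxiliary oscillators}
\label{sec:3}

Let $N=s$. Write $s=\prod q$, where the factors $q$ are powers of distinct primes, and set
\begin{equation}
\Delta(s)=\sum_q(q-1).
\end{equation}
This is the number of nonzero elements of $\Z_s$ whose additive order is a prime power.

\begin{theorem}\label{th:sparse}
Without auxiliary oscillators, every network with perfect cyclic transfer is circulant.
\begin{enumerate}
\item[(a)] The coupling graphs of the passive networks are exactly the following. Choose a
set of divisors of $s$, all greater than $1$, that contains every prime-power divisor. Join
$x$ and $y$ when the order of $x-y$ is in this set.
\item[(b)] The least number of neighbors of an oscillator in a passive network is
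$\Delta(s)$. When squeezing terms are allowed, it is $\Delta(s)-1$ if $4\mid s$ and
$\Delta(s)$ otherwise.
\end{enumerate}
\end{theorem}

\begin{proof}
Here $S$ acts as the cyclic shift on both $\mathbf a$ and $\mathbf a^\dag$. It commutes with
$K$, so $\lambda$ and $\gamma$ are circulant. Write
\[
\lambda_t:=\lambda_{x+t,x}=\frac1s\sum_k(u_k+v_k)\zeta^{kt},\qquad
\gamma_t:=\gamma_{x+t,x}=\frac1s\sum_k\hat\gamma_k\zeta^{kt},
\]
where $u$ is real and even in $k$, $v$ is real and odd, and $\hat\gamma$ is even. Then $K$
splits into the blocks
\[
\begin{pmatrix}v_k+u_k&\hat\gamma_k\\-\hat\gamma_k^*&v_k-u_k\end{pmatrix},
\]
and stability means $u_k>(v_k^2+|\hat\gamma_k|^2)^{1/2}$. The eigenvalues of a block are
$\omega_k$ and $-\omega_{-k}$, where $\omega_k=v_k+(u_k^2-|\hat\gamma_k|^2)^{1/2}$. So
perfect transfer holds exactly when $\omega_k=k/s+m_k$ with integers $m_k$, for $0\le k<s$.

\emph{Necessary couplings.} For $\xi=\zeta^t\ne1$ put
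\begin{equation}
y=\sum_k\omega_k\xi^k=\frac1{\xi-1}+m(\xi),\qquad m(\xi)=\sum_km_k\xi^k .
\end{equation}
This formula and its connection with cyclotomic units come from \cite{Connelly}. If the
order of $\xi$ is a power of a prime $p$, then $1-\xi$ has norm $p$ and is not a unit of
$\Z[\xi]$. In that case no element of $1+(\xi-1)\Z[\xi]$ is zero.

In a passive network $y=s\lambda_t$. Since $y$ is a polynomial in $\xi$ with rational
coefficients, whether it vanishes depends only on the order of $t$. It does not vanish for
prime-power order, because $(\xi-1)y=1+(\xi-1)m(\xi)$.

In a general network $v$ is the odd part of $\omega$, so
$2is\,\mathrm{Im}\,\lambda_t=y-y^*$. As $\xi^2-1$ divides $m(\xi)-m(\xi^{-1})$ in $\Z[\xi]$,
\[
(\xi-1)(y-y^*)\in(1+\xi)\bigl(1+(\xi-1)\Z[\xi]\bigr).
\]
Hence $\lambda_t\ne0$ for every $t$ of prime-power order greater than $2$. This gives
$\Delta(s)$ neighbors for odd $s$ and $\Delta(s)-1$ for even $s$. If $s\equiv2\pmod4$, all
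these $t$ lie in the subgroup of index two. The network is connected, so it needs at least
one more neighbor.

\emph{Constructions.} By the Chinese remainder theorem,
$k/s\equiv\sum_qk_q/q\pmod1$, where the integer $k_q\in[-q/2,q/2)$ is defined by
$(s/q)k_q\equiv k\pmod q$. Take $\gamma=0$ and
\begin{equation}
\omega_k=M+\sum_q\frac{k_q}q , \label{eq:crt}
\end{equation}
with $M$ a large integer. A function of $k\bmod q$ contributes only to those $\lambda_t$
with $qt\equiv0\pmod s$. Thus (\ref{eq:crt}) gives exactly $\Delta(s)$ neighbors. To switch
on another order $e$, add to $\omega_k$ the integer $\sum_{t\text{ of order }e}\zeta^{-kt}$.
This adds $1$ to the $\lambda_t$ of order $e$ and changes no others. Part (a) follows.

Finally let $4\mid s$, and let $q$ now denote the even factor. Let $v_k$ be the sum in
(\ref{eq:crt}), with the term $k_q/q$ omitted when it equals $-1/2$. Then $v$ is odd. Define
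$c>0$ by $q(q-2)c^2=M-1/4$, and put
\[
u_k=\sqrt{M^2+c^2},\qquad
\hat\gamma_k=\begin{cases}(-1)^kc,&k_q\ne-q/2,\\-(q-1)c,&k_q=-q/2.\end{cases}
\]
The square root in $\omega_k$ equals $M$ in the first case and $M-1/2$ in the second. So
(\ref{eq:crt}) still holds, and the network is stable for large $M$. Again only distances of
prime-power order are coupled. Moreover
$\sum_k(-1)^k\hat\gamma_k=\sum_k(-1)^k(u_k+v_k)=0$, which removes the coupling at distance
$s/2$.
\end{proof}

For passive networks, all-to-all coupling is therefore forced exactly when $s$ is a prime
power. For $s=30030$ each oscillator needs only $35$ neighbors. Along products of the first
primes, the prime number theorem gives $\Delta(s)\sim(\ln s)^2/(2\ln\ln s)$.

For $s=4$ and $M=1$ the last construction is a stable ring with first-neighbor couplings
only:
\[
\lambda_0=\sqrt{35/32},\qquad\lambda_{\pm1}=\pm i/8,\qquad
\gamma_{\pm1}=-\gamma_0=\sqrt{3/32}.
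\]
Its frequencies are $(\omega_0,\dots,\omega_3)=(1,5/4,1/2,3/4)$. This example shows that
squeezing terms are not excluded, contrary to Appendix A of \cite{Portes}. The argument
there assumes that a matrix diagonalizing the shift is unitary, but its rows can be
rescaled.

\section{Connectivity required by perfect transfer}
\label{sec:4}

We now allow any number of auxiliary oscillators. For $X\subset\Z_s$, let $w(X)$ be the
least number of oscillators whose removal leaves no path of couplings from $X$ to the other
terminals. Terminals may be among those removed.

\begin{theorem}\label{th:cut}
Every network with perfect cyclic transfer on $s\ge10$ terminals has the following
properties.
\begin{enumerate}
\item[(a)] If $s$ is prime and $|X|\le s/2$, then $w(X)\ge|X|/160$.
\item[(b)] If $X$ consists of at most $s/2$ consecutive terminals, then $w(X)\ge|X|/560$.
\item[(c)] If $0<\varepsilon<1$, $s\ge s_0(\varepsilon)$ and $|X|\le s^{1-\varepsilon}$,
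then $w(X)\ge|X|s^{-\varepsilon}$.
\end{enumerate}
\end{theorem}

The first step is to bound $w(X)$ by a rank. Ranks of blocks of $G$ are taken over the field
$\C(z)$. Remove $w=w(X)$ oscillators as above, and let $K'$ be the remaining submatrix of
$K$. By the Schur complement formula, $(z-K)^{-1}$ differs from $0\oplus(z-K')^{-1}$ by a
matrix of rank at most $2w$. The matrix $0\oplus(z-K')^{-1}$ has no entries between $X$ and
$X^c=\Z_s\setminus X$. Also $G_{xy}=z\,e_x^\dag(z-K)^{-1}e_y$ for $x\ne y$. Therefore
\begin{equation}
\rank G_{XX^c}\le2w(X),\qquad\rank G_{X^cX}\le2w(X). \label{eq:schur}
\end{equation}

The second step uses the rationality of the frequencies. A Galois automorphism
$\zeta\mapsto\zeta^\ell$ fixes the frequencies and in effect relabels the terminals by
$x\mapsto\ell x$. One narrow cut thus imposes constraints on all its dilates. To measure how
well the dilates separate the terminals, define for nonempty $X\subset\Z_n$
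\begin{equation}
\kappa_X(t)=\frac1{\varphi(n)}\sum_{\ell\in\Z_n^\times}\frac{|X\cap(X+\ell t)|}{|X|},
\end{equation}
where $\varphi$ is Euler's function. Appendix A proves the following inequality.

\begin{lemma}\label{lem:rank}
Let $G$ be any matrix of the form on the right of (\ref{eq:G}), with $n$ in place of $s$,
with $p_\omega>0$, and with nonempty, finite, pairwise disjoint sets $A_k\subset\Q$. Suppose
that $\kappa_X(t)\le\theta$ for all but at most $b$ values of $t\in\Z_n$, where
$0\le\theta\le1$. Then for every $Y\subset\Z_n$ and every real $R\in[1,n]$,
\begin{equation}
\rank G_{XY}\ge\frac R{2n}\left[\frac{|X|}{\theta+5(1-\theta)bR/n}-(n-|Y|)\right].
\label{eq:rank}
\end{equation}
\end{lemma}

The bound does not involve the sizes of the sets $A_k$. This is why it holds however many
auxiliary oscillators are added.

\begin{proof}[Proof of Theorem~\ref{th:cut}]
Let $X$ be nonempty, and suppose $\kappa_X(t)\le\theta$ for all $t\ne0$. Apply the lemma
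with $n=s$, $b=1$, $R=s/10$ and $Y=X^c$. With (\ref{eq:schur}) it gives
\begin{equation}
w(X)\ge\frac{|X|}{40}\left(\frac2{1+\theta}-1\right)\ge\frac{1-\theta}{80}|X| .
\end{equation}
For prime $s$ and $t\ne0$ we have $\kappa_X(t)=(|X|-1)/(s-1)\le1/2$. This proves (a).

For (b), represent $u\in\Z_s$ with $|u|\le s/2$. Then
\[
\frac{|X\cap(X+u)|}{|X|}\le1-\frac{2|u|}s\le1-\frac{1-\cos(2\pi u/s)}\pi .
\]
If $t$ has order $e>1$, the average of $\cos(2\pi\ell t/s)$ over the units $\ell$ is
$\mu(e)/\varphi(e)\le1/2$, where $\mu$ is the M\"obius function. So
$\kappa_X(t)\le1-1/(2\pi)<6/7$, which proves (b). Part (c) is proved in Appendix B.
\end{proof}

The lower bounds in Theorem~\ref{th:main} now follow by cutting the lattice, as in
Thompson's bounds on the area of circuits \cite{Thompson}. Take a network of $N$ oscillators
with range $r$ in $\Z^d$, and put $L=\lceil N^{1/d}\rceil$. In each coordinate direction,
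divide $\Z^d$ into consecutively numbered slabs of thickness $r$. Some residue class of
slabs modulo $L$ holds at most $N/L$ oscillators, and we remove them. The remaining
oscillators lie in mutually uncoupled boxes of side less than $rL$.

List the removed oscillators first. Then list the others box by box, in lexicographic order
within each box. An initial segment of the list splits at most one box, and one further slab
of thickness $r$ in that box separates the two parts. So for every $j\le s$ there is a set
$X$ of $j$ terminals with
\begin{equation}
w(X)\le dN/L+r^dL^{d-1}=O(N^{1-1/d}).
\end{equation}
With $j=\lfloor s^{1-\varepsilon}\rfloor$, Theorem~\ref{th:cut}(c) gives
$N^{1-1/d}=\Omega(s^{1-2\varepsilon})$. For $d=1$ and $\varepsilon<1/2$ this is impossible
when $s$ is large. For $d\ge2$ it gives $N\ge s^{d/(d-1)-o(1)}$, since $\varepsilon$ is
arbitrary. For prime $s$, take $j=\lfloor s/2\rfloor$ and use Theorem~\ref{th:cut}(a) to get
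$N=\Omega(s^{d/(d-1)})$.

\section{Short-range Hamiltonians for perfect transfer}
\label{sec:5}

Our networks are passive. They run a Fourier circuit along a static sequence of layers, as
in the clock construction of Feynman and Peres \cite{Feynman,Peres}. Each Fourier mode is
then reflected by a chain of its own. The task is to choose the chains so that all modes
return to the terminals exactly, with the phases (\ref{eq:modes}).

A \emph{stage} is a unitary matrix on $\C^m$ that acts on disjoint pairs of coordinates,
with phases on any unpaired ones. Suppose that $m\ge s$ and that stages $U_1,\dots,U_L$
satisfy
\begin{equation}
U_L\cdots U_1(f_k\oplus0)=e_k,\qquad0\le k<s. \label{eq:circuit}
\end{equation}

Let $B$ be the convolution of $2L+2$ copies of the indicator function of $[0,1]$. This
B-spline is continuous, and it is positive exactly on $(0,2L+2)$. For $0\le j\le2L+1$, the
sum
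\begin{equation}
\sum_{\omega\in\vartheta+\Z}\omega^jB(\omega) \label{eq:spline}
\end{equation}
does not depend on $\vartheta$ \cite{Schoenberg}. Indeed, its nonconstant Fourier
coefficients in $\vartheta$ are multiples of $j$th derivatives of $\hat B$ at nonzero
integers, where $\hat B$ vanishes to order $2L+2$. The weights $B(\omega)$ on $k/s+\Z$
therefore define probability measures whose moments up to order $2L+1$ do not depend on $k$.

Let $J_k$ be the Jacobi matrix of the $k$th measure, that is, the tridiagonal matrix of
multiplication by $\omega$ in its basis of orthonormal polynomials. It has size $2L+1$ or
$2L+2$, and its spectrum is $(k/s+\Z)\cap(0,2L+2)$. Its first diagonal entries
$\alpha_0,\dots,\alpha_L$ and off-diagonal entries $\beta_1,\dots,\beta_L$ are determined by
the moments up to order $2L+1$. They are thus the same for all $k$.

Take layers $t=0,\dots,L$ of $m$ oscillators each, with columns of annihilation operators
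$\mathbf b_t$. The terminals are the first $s$ oscillators of layer $0$. Set
\begin{equation}
\mathbf H=\sum_{t=0}^L\alpha_t\mathbf b_t^\dag\mathbf b_t
+\sum_{t=1}^L\beta_t\left(\mathbf b_t^\dag U_t\mathbf b_{t-1}+\mathrm{h.c.}\right)
+\mathbf H_{\rm chains}. \label{eq:clock}
\end{equation}
The last term attaches a chain to oscillator $k$ of layer $L$, for each $k<s$. Its couplings
and frequencies are the remaining entries of $J_k$.

Fix $k<s$. Consider the vectors $U_t\cdots U_1(f_k\oplus0)$ in layer $t$, for
$t=0,\dots,L$, followed by the sites of the $k$th chain. By (\ref{eq:circuit}) they are an
orthonormal basis of an invariant subspace on which $\lambda$ acts as $J_k$. Hence
$e^{-2\pi i\lambda}f_k=\zeta^{-k}f_k$, and the transfer is perfect. On the orthogonal
complement of these $s$ subspaces, $\lambda$ consists of $m-s$ copies of the common leading
block of the $J_k$. Consequently
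\begin{equation}
N\le m(2L+2),\qquad0<\lambda<2L+2, \label{eq:count}
\end{equation}
and every oscillator has at most four neighbors.

It remains to supply the circuit. When $m$ is a power of two, label the coordinates by
binary strings. A \emph{sweep} is a product of one stage for each bit, that stage pairing
the labels that differ only in this bit. Appendix C proves the following.

\begin{lemma}\label{lem:fft}
For every $s$, condition (\ref{eq:circuit}) can be met with a power of two $m<8s$ and a
number of sweeps bounded by an absolute constant.
\end{lemma}

Thus $L=O(\log s)$, and (\ref{eq:count}) proves Theorem~\ref{th:main}(c). All frequencies of
this network are $O(\log s)$ in units of $2\pi/\tau$.

For the upper bound in Theorem~\ref{th:main}(b), share the bits as evenly as possible among
$d-1$ coordinates. The $m$ labels then fill a box in $\Z^{d-1}$ with sides
$O(s^{1/(d-1)})$. The stage for bit $j$ of a coordinate acts inside disjoint line segments
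of $2^{j+1}$ points. Any permutation of $\ell$ points on a line takes at most $\ell$ stages
of adjacent swaps, by odd--even transposition sorting \cite{Knuth}. We may therefore bring
the partners together, act on them and move them back, using $O(2^j)$ stages on adjacent
points. Summing over the bits gives $L=O(s^{1/(d-1)})$.

Place layer $t$ at height $t$ in the remaining direction, and continue the chains in that
direction. The Hamiltonian (\ref{eq:clock}) then has range $1$ in $\Z^d$ and uses
$O(s^{d/(d-1)})$ oscillators. This completes the proof of Theorem~\ref{th:main}.

\section{Final remarks and conclusions}
\label{sec:6}

Perfect cyclic transfer can be achieved with short couplings and four neighbors per
oscillator. What it always requires is a wide connection between different groups of
terminals, in the sense of Theorem~\ref{th:cut}. This determines the size exponent $d/(d-1)$
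in every dimension $d\ge2$ and rules out one-dimensional networks.

The lower bounds are unchanged if each terminal may acquire a phase in (\ref{eq:transfer}).
A rephasing of the oscillators makes these phases equal. All the sets $A_k$ are then shifted
by one constant, which can be absorbed into $z$. Exactness, on the other hand, is essential.
A ring of prime length with first-neighbor couplings $\pm i$ comes arbitrarily close to
perfect transfer if one waits long enough \cite{Cameron}.

Two questions remain open here. We have not removed the $o(1)$ in
Theorem~\ref{th:main}(b) for composite $s$, and we do not know whether the factor $\log s$
in Theorem~\ref{th:main}(c) is necessary.

\section*{Appendix A: proof of Lemma~\ref{lem:rank}}

In this appendix $\zeta=e^{2\pi i/n}$. Let $A=\bigcup_kA_k$, and write $k(\omega)=k$ for
$\omega\in A_k$. For an integer $D\ge1$, let $V(X)\subset\C^A$ be the span of the functions
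\begin{equation}
\omega\mapsto\omega^j\zeta^{-k(\omega)x},\qquad0\le j<D,\quad x\in X. \label{eq:gen}
\end{equation}
Put $h(X)=\dim V(X)$. By Fourier inversion and polynomial interpolation,
\[
h:=h(\Z_n)=\sum_kd_k,\qquad d_k=\min(|A_k|,D).
\]
For $D=1$ we have $h=n\ge R$. Choose the largest $D$ with $h\ge RD$. Since $h$ is
nondecreasing in $D$,
\begin{equation}
RD\le h<R(D+1)\le2RD. \label{eq:D}
\end{equation}
The numbers $\omega$ are rational. Applying the automorphism $\zeta\mapsto\zeta^\ell$ to the
matrix of values of (\ref{eq:gen}) therefore gives
\begin{equation}
h(\ell X)=h(X),\qquad\ell\in\Z_n^\times. \label{eq:galois}
\end{equation}

\emph{Step 1: from $G$ to $h$.} Expand $G_{XY}=\sum_{j\ge0}C_jz^{-j-1}$. Give $\C^A$ the
inner product with weights $p_\omega/n$. The block matrix $(C_{i+j})_{0\le i,j<D}$ lists the
inner products between the generators of $V(X)$ and those of $V(Y)$. The weights are
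positive, so its rank is at least $\dim(V(X)\cap V(Y))\ge h(X)+h(Y)-h$.

After its block columns are reversed, this matrix is a submatrix of the matrix of
multiplication by $\sum_jC_ju^j$ on vectors over $\C[u]/(u^{2D-1})$. By the Smith normal
form over $\C[[u]]$, that map has rank at most $(2D-1)\rank G_{XY}$. Thus
\begin{equation}
h(X)+h(Y)-h\le2D\rank G_{XY}. \label{eq:hankel}
\end{equation}

\emph{Step 2: a change of basis.} We use a scaling argument of the kind found in
\cite{Barthe,Forster}. Let $L_k\subset\C^D$ be spanned by the vectors
$(1,\omega,\dots,\omega^{D-1})$ with $\omega\in A_k$, so that $\dim L_k=d_k$. Partition the
indices $k$ into the least possible number $M$ of groups with $\sum d_k\le D$ in each group.
Any two groups together have total greater than $D$. Hence $M=1$ or $MD/2<h$, and in both
cases (\ref{eq:D}) gives $M+1\le5R$.

The sets $A_k$ are disjoint, so by the Vandermonde determinant the spaces $L_k$ in one group
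are linearly independent. Where necessary, add a complementary subspace to a group to make
it a direct-sum decomposition of $\C^D$. Let $B_j$ be basis matrices of all the resulting
subspaces. For a positive definite $D\times D$ matrix $g$ define
\[
\Phi(g)=\sum_j\ln\det(B_j^\dag gB_j)-(M+1)\ln\det g+\tr g .
\]
The determinant of a positive definite matrix is at most the product of the determinants of
its diagonal blocks. Applying this to each group gives
$\Phi(g)\ge\text{const}+\tr g-\ln\det g$. So $\Phi$ attains a minimum at some $g>0$.

Varying $g$ to $g^{1/2}(1+tW)g^{1/2}$, with $W$ Hermitian, shows that
$\sum_jP_j+g=(M+1)I$ at the minimum. Here $P_j$ is the orthogonal projector onto the range
of $g^{1/2}B_j$. Keeping only the projectors $P_k$ onto $g^{1/2}L_k$, we obtain
\begin{equation}
\sum_kP_k\le5R\,I. \label{eq:iso}
\end{equation}

\emph{Step 3: averaging over the dilates.} For $X=\Z_n$, the rows of the matrix of values of
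(\ref{eq:gen}), indexed by $\omega$, span
$\bigoplus_k(\zeta^{-kx})_x\otimes L_k\subset\C^n\otimes\C^D$. For general $X$, the number
$h(X)$ is the dimension of the restriction of this space to the coordinates $x\in X$.
Applying $1\otimes g^{1/2}$ does not change that dimension. The orthogonal projector $P$
onto the transformed space has the $D\times D$ blocks
\[
P_{xy}=\hat P(x-y),\qquad\hat P(t)=\frac1n\sum_k\zeta^{-kt}P_k ,
\]
and $h(X)=\rank P_{XX}$.

Put $\nu(t)=(n/h)\|\hat P(t)\|_2^2$, with the Hilbert--Schmidt norm. Since $\tr P^2=h$,
these numbers sum to $1$. From $\tr(P_kP_l)\ge0$, $\tr\hat P(0)=h/n$ and (\ref{eq:iso}),
\begin{equation}
\nu(t)\le\nu(0)\le\|\hat P(0)\|_{\rm op}\le5R/n. \label{eq:nu}
\end{equation}
We have $\tr P_{XX}=|X|h/n$ and $\|P_{XX}\|_2^2=(h/n)\sum_t\nu(t)|X\cap(X+t)|$. The
inequality $(\tr P_{XX})^2\le\rank(P_{XX})\|P_{XX}\|_2^2$ therefore becomes
\begin{equation}
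\frac{|X|h}{n\,h(X)}\le\sum_t\nu(t)\frac{|X\cap(X+t)|}{|X|}. \label{eq:cs}
\end{equation}
This holds for every nonempty set, and its right side is at most $1$. In particular
$h(Y)\ge|Y|h/n$.

Now apply (\ref{eq:cs}) to each dilate $\ell X$ and average. By (\ref{eq:galois}) the left
side does not change, so (\ref{eq:nu}) gives
\[
\frac{|X|h}{n\,h(X)}\le\sum_t\nu(t)\kappa_X(t)\le\theta+5(1-\theta)bR/n .
\]
Insert the bounds on $h(X)$ and $h(Y)$ into (\ref{eq:hankel}) and use $h\ge RD$. This gives
(\ref{eq:rank}) when its right side is positive, and otherwise there is nothing to prove.
\qed

\section*{Appendix B: proof of Theorem~\ref{th:cut}(c)}

For composite $s$, a set may be concentrated on cosets of a subgroup, and then its dilates
separate the terminals poorly. We first locate such a subgroup and then apply
Lemma~\ref{lem:rank} in the quotient. Let $X$ be nonempty, and put $Q=s^{\varepsilon/4}$ and
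$\Lambda=1+\log_2s$. Then $|X|\le s/Q^4$. Throughout, $s$ is large in terms of
$\varepsilon$.

\emph{Step 1: the subgroup.} For a subgroup $T\subset\Z_s$ define
\[
\phi_T(x)=\frac{|X\cap(x+T)|}{|T|},\qquad c(T)=\frac1{|X|}\sum_x\phi_T(x)^2\le1 .
\]
Start from $T=\{0\}$, for which $c(T)=1$. As long as some subgroup $T'\supset T$ has
$|T'|>Q|T|$ and $c(T')>c(T)^5/\Lambda^2$, replace $T$ by $T'$. This stops after at most
$4/\varepsilon$ steps. For the final $T$, write $\phi=\phi_T$, $c=c(T)$ and $n=s/|T|$. Then
$c\ge\Lambda^{-C}$ with $C$ depending only on $\varepsilon$, and
\begin{equation}
c(T')\le c^5/\Lambda^2\quad\text{whenever }T'\supset T\text{ and }|T'|>Q|T|. \label{eq:stop}
\end{equation}
Also $c\le\max\phi\le|X|/|T|$, so $n\ge cQ^4$.

Define the $T$-periodic sets $X_0=\{\phi\ge c/2\}$ and $Y_0=\{\phi\le c/4\}$. From
$\sum\phi=|X|$, $\sum\phi^2=c|X|$ and $0\le\phi\le1$ we get
\begin{equation}
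|X_0|\ge c|X|/2,\qquad s-|Y_0|\le4|X|/c. \label{eq:sizes}
\end{equation}

\emph{Step 2: the rank between the periodic sets.} Let $\bar X$ and $\bar Y$ be the images
of $X_0$ and $Y_0$ in $\Z_s/T=\Z_n$. Let $t\in\Z_n$ have order $e>Q$, and let $T'$ be the
preimage of the subgroup it generates. The multiples $\ell t$ run uniformly over the
$\varphi(e)$ generators of that subgroup, and $e/\varphi(e)\le1+\log_2e\le\Lambda$. Using
$1_{X_0}\le2\phi/c$, (\ref{eq:stop}) and (\ref{eq:sizes}), we find
\[
\kappa_{\bar X}(t)\le\frac{4\Lambda}{c^2|X_0|}\,\frac1{|T'|}\sum_{u\in T'}\sum_x
\phi(x)\phi(x-u)=\frac{4\Lambda\,c(T')|X|}{c^2|X_0|}\le\frac{8c^2}\Lambda .
\]
At most $Q^2$ elements of $\Z_n$ have order at most $Q$.

For $0\le a<|T|$, consider the functions $x\mapsto\zeta^{ax}u(x\bmod n)$ on $\Z_s$. These
$|T|$ subspaces decompose $\C^s$. Each is invariant under $G$ and under multiplication by
$1_{X_0}$ and $1_{Y_0}$. On the $a$th subspace, $G$ has the form required by
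Lemma~\ref{lem:rank}, with size $n$ and frequency sets $A_{a+j|T|}$, $j\in\Z_n$. So
$\rank G_{X_0Y_0}$ is a sum of $s/n$ ranks to which the lemma applies.

Take $\theta=8c^2/\Lambda$, $b=Q^2$ and $R=nc^2/(5Q^2\Lambda)$. For large $s$ we have
$R\ge c^3Q^2/(5\Lambda)\ge1$. The denominator in (\ref{eq:rank}) is at most $9c^2/\Lambda$.
Summing over $a$ and using (\ref{eq:sizes}) gives
\begin{equation}
\rank G_{X_0Y_0}\ge\frac R{2n}\,\frac{|X|}c\left(\frac\Lambda{18}-4\right)
\ge\frac{c^2|X|}{10Q^2\Lambda}. \label{eq:low}
\end{equation}

\emph{Step 3: return to $X$.} For a function $f$ on $\Z_s$, let $\rho(f)$ be the rank of the
commutator of $G$ with multiplication by $f$. Both $\rho(f+f')$ and $\rho(ff')$ are at most
$\rho(f)+\rho(f')$, and constants have $\rho=0$. Since $G$ is circulant, $\rho$ is invariant
under translations. By (\ref{eq:schur}), $\rho(1_X)\le4w(X)$.

Let $m=\lceil64\Lambda/c^2\rceil$. Choose $t_1,\dots,t_m$ independently and uniformly in
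$T$, and put $f=m^{-1}\sum_j1_{X+t_j}$. For each $x$, Hoeffding's inequality bounds the
probability that $|f(x)-\phi(x)|\ge c/8$ by $2e^{-2\Lambda}<1/s$. So some choice has
$f>3c/8$ on $X_0$ and $f<3c/8$ on $Y_0$.

The function $f$ takes at most $m+1$ values. The indicator of $F=\{f>3c/8\}$ is therefore a
polynomial of degree at most $m$ in $f$. Factoring this polynomial gives
$\rho(1_F)\le m\rho(f)\le4m^2w(X)$. Up to sign, $G_{X_0Y_0}$ is a block of the commutator of
$G$ with $1_F$. With (\ref{eq:low}) we conclude that
\[
w(X)\ge\frac{c^2|X|}{40\,m^2Q^2\Lambda}\ge\frac{|X|}{Q^4}
\]
for large $s$, because $m$ and $1/c$ are bounded by fixed powers of $\Lambda$. \qed

\section*{Appendix C: proof of Lemma~\ref{lem:fft}}

We combine Bluestein's factorization \cite{Bluestein} with oblivious amplitude amplification
\cite{Berry}. For qubit circuits, amplitude amplification was used to obtain exact Fourier
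transforms in \cite{Mosca}, and Bluestein's factorization was used in \cite{Kuo}. Any
diagonal unitary is a stage for any bit, and so counts as at most one sweep.

The matrix $F_{kx}=s^{-1/2}\zeta^{-kx}$, with $0\le k,x<s$, sends $f_k$ to $e_k$. It factors
as
\[
F=\Theta T\Theta,\qquad\Theta=\mathrm{diag}(e^{-i\pi x^2/s}),\qquad
T_{kx}=s^{-1/2}e^{i\pi(k-x)^2/s}.
\]
It suffices to implement the unitary matrix $T$. Let $n$ be the power of two in $[2s,4s)$.
Then $T$ is the upper left corner of the $n\times n$ circulant $\Gamma$ with entries
$s^{-1/2}e^{i\pi j^2/s}$ at the offsets $|j|<s$ and zeros elsewhere. The eigenvalues of
$\Gamma$ have the form
\[
s^{-1/2}\sum_{|j|<s}e^{2\pi i(j^2/(2s)+\vartheta j)},\qquad\vartheta\in\mathbb R .
\]
Van der Corput's estimate \cite[Theorem 2.2]{Graham} bounds a sum of $e^{2\pi i\psi(j)}$
over an interval of length $\ell$, with constant $\psi''=\delta>0$, by
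$O(\ell\delta^{1/2}+\delta^{-1/2})$. Here $\delta=1/s$ and $\ell\le2s$, so $\|\Gamma\|$ is
bounded by an absolute constant. Fix an integer $j_0$, independent of $s$, such that
$\chi=\pi/(4j_0+2)$ satisfies $\|\Gamma\|\sin\chi\le1$.

The radix-two fast Fourier transform, without its final reordering, is one sweep $W$ on
$\C^n$, and $W\Gamma W^\dag$ is diagonal. Add one bit, so that $m=2n$. Each eigenvalue of
$\Gamma\sin\chi$ is the upper left entry of a $2\times2$ unitary matrix. These matrices form
a stage $E$ on the new bit. Let $V=(1\otimes W^\dag)E(1\otimes W)$, and let $\Pi$ project
onto the first $s$ coordinates. Then $\Pi V\Pi=T\sin\chi$ on the range of $\Pi$.

Put $Z=2\Pi-1$, and let $v$ be a unit vector in the range of $\Pi$. The reflections $Z$ and
$VZV^\dag$ both preserve the plane spanned by $Vv$ and $Tv$. In that plane $Vv$ makes the
angle $\pi/2-\chi$ with $Tv$, and $-VZV^\dag Z$ rotates it by $2\chi$ toward $Tv$. Since
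$(2j_0+1)\chi=\pi/2$,
\[
(-VZV^\dag Z)^{j_0}Vv=Tv .
\]
The matrix on the left is a product of a bounded number of sweeps. \qed

\begin{thebibliography}{99}
\bibitem{Portes} D. Portes Jr., H. Rodrigues, S. B. Duarte, B. Baseia, \emph{Perfect
transfer of quantum states in a network of harmonic oscillators}, arXiv (July 2014).
\bibitem{Kostak} V. Ko\v{s}\v{t}\'ak, G. M. Nikolopoulos, I. Jex, \emph{Perfect state
transfer in networks of arbitrary topology and coupling configuration},
arXiv:quant-ph/0702016.
\bibitem{Cameron} S. Cameron, S. Fehrenbach, L. Granger, O. Hennigh, S. Shrestha, C. Tamon,
\emph{Universal state transfer on graphs}, Linear Algebra Appl. \textbf{455}, 115 (2014).
\bibitem{Connelly} E. Connelly, N. Grammel, M. Kraut, L. Serazo, C. Tamon,
\emph{Universality in perfect state transfer}, arXiv:1701.04145.
\bibitem{Lu} X.-L. Lu, F.-H. Wang, J.-J. Zou, Z.-L. Xiang, \emph{Chiral excitation flows of
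a multinode network based on synthetic gauge fields}, Phys. Rev. Applied \textbf{23}, 054080
(2025).
\bibitem{Guo} C. Guo, H. Wu, Z. Zhou, A.-X. Chen, X. Luo, \emph{Chiral quantum transport
with perfect circulation: from Floquet engineering to anyonic dynamics}, arXiv:2605.02166.
\bibitem{Acuaviva} A. Acuaviva et al., \emph{State transfer in complex quantum walks},
arXiv:2301.01473.
\bibitem{Zimboras} Z. Zimbor\'as, T. Farrelly, S. Farkas, L. Masanes, \emph{Does causal
dynamics imply local interactions?}, arXiv:2006.10707.
\bibitem{Wilming} H. Wilming, A. H. Werner, \emph{Lieb-Robinson bounds imply locality of
interactions}, arXiv:2006.10062.
\bibitem{Thompson} C. D. Thompson, \emph{Area-time complexity for VLSI}, Proc. 11th ACM
STOC, 81 (1979).
\bibitem{Feynman} R. P. Feynman, Optics News \textbf{11}(2), 11 (1985).
\bibitem{Peres} A. Peres, Phys. Rev. A \textbf{32}, 3266 (1985).
\bibitem{Schoenberg} I. J. Schoenberg, Quart. Appl. Math. \textbf{4}, 45 (1946).
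\bibitem{Knuth} D. E. Knuth, \emph{The Art of Computer Programming}, Vol. 3, Section 5.3.4
(Addison-Wesley, 1998).
\bibitem{Barthe} F. Barthe, Invent. Math. \textbf{134}, 335 (1998).
\bibitem{Forster} J. Forster, J. Comput. Syst. Sci. \textbf{65}, 612 (2002).
\bibitem{Bluestein} L. I. Bluestein, IEEE Trans. Audio Electroacoust. \textbf{18}, 451
(1970).
\bibitem{Berry} D. W. Berry, A. M. Childs, R. Cleve, R. Kothari, R. D. Somma, Proc. 46th ACM
STOC, 283 (2014).
\bibitem{Mosca} M. Mosca, C. Zalka, \emph{Exact quantum Fourier transforms and discrete
logarithm algorithms}, arXiv:quant-ph/0301093.
\bibitem{Kuo} N.-H. Kuo, R. Wong, \emph{A quantum Bluestein's algorithm for arbitrary-size
quantum Fourier transform}, arXiv:2512.15349.
\bibitem{Graham} S. W. Graham, G. Kolesnik, \emph{Van der Corput's Method of Exponential
Sums} (Cambridge University Press, 1991).
\end{thebibliography}

\end{document}
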